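\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ttS}{\mathtt{S}}
\newcommand{\ttC}{\mathtt{C}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\ad}{\mathtt{ad}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\Approx}{\mathtt{Approx}}
\newcommand{\code}[1]{\lfloor #1\rfloor}
\newcommand{\est}{(\,)}

\begin{document}

\title{Sequence Types and Klop's Problem: a Proof by Finite Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{intersection types, sequence types, infinitary lambda-calculus, B\"ohm trees, hereditary head normalization}

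\begin{abstract}
Vial answered \textbf{Klop's Problem} by proving that an infinitary $\lambda$-term has a normal form iff it is \textbf{hereditarily head normalizing}, iff it has an approximable and unforgetful derivation in his system of \textbf{sequence types}. We give a short, self-contained proof of this theorem. Only finite derivations are reduced or expanded, and every infinite derivation that we construct is a directed union of finite ones. Residuals, equinecessity, quantitativity, natural extensions and called ranks are no longer needed.
\end{abstract}

\maketitle

\section{Presentation}

Since the work of Coppo and Dezani~\cite{CD80}, intersection types have served to describe termination exactly: in a suitable system, the typable terms are just the head normalizing ones, or just the weakly normalizing ones. \textbf{Klop's Problem} asks for such a description of the \textbf{hereditarily head normalizing} terms, those with a $\bot$-free B\"ohm tree. A typical one is $\mathtt{Y}_f=(\lambda x.f(x\,x))(\lambda x.f(x\,x))$. It has no finite normal form, but its reducts $f(\mathtt{Y}_f)$, $f(f(\mathtt{Y}_f)),\dots$ converge to the infinite normal form $f^\infty=f(f^\infty)$.

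Tatsuta~\cite{Tat08} showed that these terms do not form a recursively enumerable set, which rules out typability in a finitary system. Vial~\cite{Via17,Via21} then solved the problem with system $\ttS$, a coinductive variant of the non-idempotent system of Gardner and de Carvalho~\cite{Gar94,dC18}. His result concerns the infinitary calculus $\Lambda^{001}$ of~\cite{KKSV97}. All the notions in it are recalled in Sec.~\ref{s:defs}.

\begin{theorem*}[Vial]
For a 001-term $t$, the following are equivalent: (1) $t$ has a finite or infinite normal form; (2) $t$ has an approximable and unforgetful derivation in system $\ttS$; (3) $t$ is hereditarily head normalizing.
\end{theorem*}

Other characterizations have been found since. Cerda and Vaux Auclair~\cite{CV23} use the Taylor expansion. Cerda and Dal Lago~\cite{CDL26} treat finite terms with guarded types graded in the tropical semiring. These characterizations do not concern system $\ttS$.

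In this article, we prove the theorem above, for the same system and with the same validity criterion. No result of these works is assumed. The proof rests on one principle: \textbf{a monotone map on finite derivations which preserves contexts and types extends, by taking unions, to approximable derivations}.

Several ingredients are borrowed. The monotonicity of reduction, the choice of new tracks by a fixed injection, and the idea of expanding finite approximations and joining the results are Vial's. He uses this last idea for infinitary subject expansion. Our contribution is to show that it can carry the entire proof, so that a reduction theory for infinite derivations is unnecessary. Writing finite derivations as linear terms follows~\cite{Kfo00,Maz12,TAO17,MPV18}, and extension by directed unions is the usual ideal completion. Maps on derivations that preserve conclusions also occur, in a metric setting, in the completeness proof of~\cite{CDL26}.

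\subsection*{Structure of the paper}
Sec.~\ref{s:intro} explains what is simplified, and Sec.~\ref{s:defs} gives the definitions. The proof takes three steps: the dynamics of finite derivations (Sec.~\ref{s:finite}), the extension principle and soundness (Sec.~\ref{s:approx}), and completeness (Sec.~\ref{s:nf}). They are put together in Theorem~\ref{th:main}.

\section{Introduction}\label{s:intro}

A characterization by intersection types usually has three ingredients: subject reduction, a typing of normal forms, and subject expansion. In system $\ttS$, each of them must also respect approximability, which says that a derivation is exhausted by the finite derivations it contains. The proof in~\cite{Via21} handles the first two by constructing an infinite derivation and checking approximability afterwards. We proceed in the opposite order.

\medskip\noindent\textbf{Subject reduction.}
To check that the reduct of an infinite derivation is approximable, Vial follows each type symbol through the step (\emph{residuals}), ties the symbols without a residual to other ones (\emph{equinecessity}), and excludes assumptions that come from no axiom (\emph{quantitativity}). See Sec.~5.2, 5.5, 6.2 and Appendix~C of~\cite{Via21}. We \emph{define} the reduct as the union of the reducts of the finite approximations. It is then approximable by construction.

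\medskip\noindent\textbf{Normal forms.}
Vial types a normal form by solving a coinductive system of equations (\emph{natural extensions}). He then proves that truncations exhaust the solution, by means of \emph{called ranks}. See Sec.~7.1--7.3 and Appendix~D of~\cite{Via21}. We define an increasing chain of finite derivations by recursion on depth, and take its union.

\medskip\noindent\textbf{Subject expansion.}
Here we keep Vial's argument. It becomes an instance of the same principle as subject reduction, and it needs one-step expansion for finite derivations only.

\section{Infinite Terms and Sequence Types}\label{s:defs}

This section fixes the notions that occur in the theorem. They are those of~\cite{Via21}.

For a word $a\in\mathbb{N}^*$, the \textbf{applicative depth} $\ad(a)$ counts its letters $\geqslant 2$, and the \textbf{collapse} $\overline a$ replaces each of these letters with $2$. We fix an injection $\code{\cdot}:\mathbb{N}^*\to\{2,3,\dots\}$.

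\subsection{Infinite Terms}

Terms are possibly infinite trees built from $x$, $\lambda x.t$ and $t\,u$. Their positions are words on $\{0,1,2\}$, where $0$ leads to the body of an abstraction, $1$ to a function and $2$ to its argument. We write $t(b)$ for the constructor and $t|_b$ for the subterm at position $b$. In a \textbf{001-term}, every infinite branch contains infinitely many $2$s. From now on, ``term'' means ``001-term''. By K\"onig's lemma, a term has finitely many positions of each applicative depth.

As usual, terms and their derivations are taken up to renaming of bound variables, and fresh names are available. Derivations of one term are compared using the same names.

We write $t\to_b t'$ for the contraction of a $\beta$-redex at position $b$. It changes only the subterm at $b$. A \textbf{normal form} is a term without redexes. Every term has the shape $\lambda x_1\dots x_m.h\,t_1\dots t_l$, where $h$ is either a variable or a redex. In the first case, it is a \textbf{head normal form} with \textbf{arguments} $t_1,\dots,t_l$. In the second case, $h$ is the \textbf{head redex}, and it lies at applicative depth $0$.

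The set of \textbf{hereditarily head normalizing} terms is the largest set in which each member head-reduces to a head normal form whose arguments are members. This just says that the B\"ohm tree contains no $\bot$.

A path $t_0\to_{b_0}t_1\to_{b_1}\cdots$ is \textbf{productive} if it is finite or $\ad(b_n)\to\infty$. Its \textbf{limit} is its last term in the first case. In the second case, it is the term that, for every $d$, agrees with almost all $t_n$ at applicative depths $\leqslant d$. We write $t\to^\infty u$ when $u$ is the limit of a productive path from $t$. If $u$ is a normal form, we say that $t$ \textbf{has a normal form}.

\subsection{System $\ttS$}

A \textbf{sequence} is a family $(k\cdot X_k)_{k\in K}$ with $K\subseteq\{2,3,\dots\}$, and $X_k$ is its \textbf{entry} on \textbf{track} $k$. The empty sequence is $\est$. The union $\uplus$ of sequences is defined only when they share no track. \textbf{Types} are generated coinductively from type variables $o$ by
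\[ S,T ::= o \mid (k\cdot S_k)_{k\in K}\to T .\]
In the positions of a type, $1$ leads to the codomain and $k\geqslant2$ to the entry on track $k$ of the domain. No branch of a type may end in $1^\omega$.

A \textbf{context} maps each variable to a sequence of types. The operation $\uplus$ acts pointwise on contexts, and $C\setminus x$ resets $C(x)$ to $\est$. A \textbf{derivation} is a possibly infinite tree built from the rules
\[
\frac{}{x:(k\cdot T)\vdash x:T}\;\mathtt{ax}
\qquad\qquad
\frac{C\vdash t:T}{C\setminus x\vdash \lambda x.t:C(x)\to T}\;\mathtt{abs}
\]
\[
\frac{C\vdash t:(k\cdot S_k)_{k\in K}\to T\qquad (D_k\vdash u:S_k)_{k\in K}}{C\uplus\biguplus_{k\in K}D_k\vdash t\,u:T}\;\mathtt{app}
\]
Its \textbf{nodes} are words: $0$ leads to the premise of $\mathtt{abs}$, $1$ to the left premise of $\mathtt{app}$, and $k\in K$ to the corresponding argument premise. In a derivation of $t$, the node $a$ carries a judgment $\ttC(a)\vdash t|_{\overline a}:\ttT(a)$.

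\subsection{Approximability and Unforgetfulness}

We identify a type, or a sequence of types, with the set of its labelled positions $(c,\sigma)$, where $\sigma$ is a type variable or $\to$. Thus
\[
(k\cdot S_k)_{k\in K}=\{(kc,\sigma)\mid k\in K,\ (c,\sigma)\in S_k\},\qquad
F\to T=\{(\varepsilon,\to)\}\cup F\cup\{(1c,\sigma)\mid (c,\sigma)\in T\}.
\]
Likewise, a context is a set of triples $(x,c,\sigma)$. A derivation of a given term is the set of all $(a,c,\sigma)$ with $(c,\sigma)\in\ttT(a)$ and all $(a,x,c,\sigma)$ with $(x,c,\sigma)\in\ttC(a)$. These are the labelled \textbf{bipositions} of~\cite{Via21}. Inclusion, union and finiteness always refer to these sets. In particular, Vial's approximation order is inclusion, and his join is union.

\begin{definition}
Let $\Fin(t)$ be the set of finite derivations of $t$. For a derivation $P$ of $t$, let $\Approx(P)=\{p\in\Fin(t)\mid p\subseteq P\}$. We call $P$ \textbf{approximable} if $P=\bigcup\Approx(P)$.
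\end{definition}

An arrow with empty domain at position $c$ of a type is a \textbf{negative} occurrence of $\est$ if $\ad(c)$ is even, and a \textbf{positive} one if $\ad(c)$ is odd. Call a type a \textbf{good input} if it has no negative occurrence of $\est$, and a \textbf{good output} if it has no positive one. Then:
\begin{itemize}
\item[(U1)] $F\to T$ is a good output iff $T$ is one and all entries of $F$ are good inputs.
\item[(U2)] $F\to T$ is a good input iff $T$ is one, $F\neq\est$, and all entries of $F$ are good outputs.
\end{itemize}

\begin{definition}
A derivation of $C\vdash t:T$ is \textbf{unforgetful} if $T$ is a good output and every entry of every $C(x)$ is a good input.
\end{definition}

\section{Statics and Dynamics of Finite Derivations}\label{s:finite}

We first write finite derivations as terms (Sec.~\ref{ss:rigid}). Reduction and expansion then amount to grafting and cutting subterms (Sec.~\ref{ss:step}).

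\subsection{Finite Derivations as Terms}\label{ss:rigid}

\textbf{Rigid terms} are generated inductively by
\[ p,q ::= x^{k,S}\mid\lambda x.p\mid p\,(k\cdot q_k)_{k\in K}\qquad(k\geqslant2,\ S\text{ and }K\text{ finite}), \]
and their nodes are addressed like those of derivations. We say that $p$ \textbf{fits} $t$ if, at each node $a$, the constructor of $p$ without its annotations is $t(\overline a)$.

A \textbf{conflict} is a pair of leaves with the same variable and the same track, which are both free or both bound by the same abstraction. If $p$ has no conflict, let $\ttC(p)$ be the context that has an entry $k\cdot S$ at $x$ for each free leaf $x^{k,S}$. Define $\ttT(p)$, when possible, by
\begin{gather*}
\ttT(x^{k,S})=S,\qquad\qquad \ttT(\lambda x.p)=\ttC(p)(x)\to\ttT(p),\\
\ttT\big(p\,(k\cdot q_k)_{k\in K}\big)=U\quad\text{if}\quad\ttT(p)=(k\cdot\ttT(q_k))_{k\in K}\to U.
\end{gather*}
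We call $p$ \textbf{correct} if it has no conflict and $\ttT(p)$ is defined. These clauses restate the typing rules. By induction, finite derivations of $t$ therefore correspond one-to-one to correct rigid terms that fit $t$, with the judgment $\ttC(p|_a)\vdash t|_{\overline a}:\ttT(p|_a)$ at node $a$. We identify the two. Note that the same $p$ may fit several terms.

The order $\leqslant$ on rigid terms is defined inductively:
\begin{itemize}
\item $x^{k,S}\leqslant x^{k,S'}$ if $S\subseteq S'$;
\item $\lambda x.p\leqslant\lambda x.p'$ if $p\leqslant p'$;
\item $p\,(k\cdot q_k)_{k\in K}\leqslant p'\,(k\cdot q'_k)_{k\in K'}$ if $p\leqslant p'$, $K\subseteq K'$ and $q_k\leqslant q'_k$ for all $k\in K$.
\end{itemize}

\begin{lemma}\label{l:order}
For $p,p'\in\Fin(t)$, we have $p\leqslant p'$ iff $p\subseteq p'$. In that case, $\ttC(p)\subseteq\ttC(p')$ and $\ttT(p)\subseteq\ttT(p')$.
\end{lemma}

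\begin{proof}
If $p\subseteq p'$, every node of $p$ is a node of $p'$. At an axiom, $(k\cdot S)\subseteq(k'\cdot S')$ forces $k=k'$ and $S\subseteq S'$. So $p\leqslant p'$.

Conversely, $p\leqslant p'$ implies $\ttC(p)\subseteq\ttC(p')$ and $\ttT(p)\subseteq\ttT(p')$, by induction (for an application, pass to codomains). Applying this to $p|_a\leqslant p'|_a$ at each node $a$ of $p$ gives $p\subseteq p'$.
\end{proof}

\subsection{One Step of Reduction or Expansion}\label{ss:step}

Consider a redex $(\lambda x.r)s$, with names chosen so that $x$ is not free in $s$, and $r$ binds neither $x$ nor a free variable of $s$. One lemma serves for both directions.

\begin{lemma}[Grafting]\label{l:graft}
Let $(q_k)_{k\in K}$ be a finite family in $\Fin(s)$. Let $p_0$ be a rigid term that fits $r$ and whose $x$-leaves are the $x^{k,\ttT(q_k)}$, one for each $k\in K$. Let $p_0[q]$ result from replacing each of these leaves with the corresponding $q_k$. Then
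\[ p:=(\lambda x.p_0)(k\cdot q_k)_{k\in K}\in\Fin((\lambda x.r)s)\quad\text{iff}\quad p_0[q]\in\Fin(r[s/x]), \]
and in that case the two have the same context and type.
\end{lemma}

\begin{proof}
Both rigid terms fit their subjects. The $x$-leaves of $p$ are bound and have distinct tracks. The other leaves of $p$ correspond one-to-one to the leaves of $p_0[q]$. Since nothing is captured, corresponding leaves have the same variable, annotations and binder (if any). So $p$ has a conflict iff $p_0[q]$ has one.

Assume there is no conflict. The same correspondence gives $\ttC(p)=\ttC(p_0[q])$. By induction on a subterm $w$ of $p_0$, the type $\ttT(w)$ is defined iff $\ttT(w[q])$ is, and they are equal. Indeed, a leaf is replaced only by a term of the same type, and each abstraction keeps its leaves. Finally, $\ttC(p_0)(x)=(k\cdot\ttT(q_k))_{k\in K}$, so $\ttT(p)$ is defined iff $\ttT(p_0)$ is, and they are equal.
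\end{proof}

\begin{definition}
A \textbf{transport} from $t$ to $t'$ is a monotone map $\Phi:\Fin(t)\to\Fin(t')$ such that $\ttC(\Phi(p))=\ttC(p)$ and $\ttT(\Phi(p))=\ttT(p)$ for all $p$.
\end{definition}

\begin{proposition}[One Step]\label{p:step}
If $t\to_b t'$, there are transports $R$ from $t$ to $t'$ and $E$ from $t'$ to $t$ such that:
\begin{enumerate}
\item $R$ never increases the number of nodes, and strictly decreases it if $\ad(b)=0$;
\item $R$ and $E$ leave unchanged any derivation having no node $a$ with $\overline a=b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $b=\varepsilon$, so that $t=(\lambda x.r)s$ and $t'=r[s/x]$.
\begin{itemize}
\item \emph{Reduction.} By correctness, every $p\in\Fin(t)$ has the form described in Lemma~\ref{l:graft}. Set $R(p)=p_0[q]$, which has $|K|+2$ fewer nodes.

If $p\leqslant\tilde p$, then $p_0\leqslant\tilde p_0$. So an $x$-leaf of $p_0$ on track $k$ faces an $x$-leaf of $\tilde p_0$ on the same track, and they are replaced with $q_k\leqslant\tilde q_k$. Hence $R(p)\leqslant R(\tilde p)$, by induction on $p_0$.

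\item \emph{Expansion.} Let $X=\{a\in\mathbb{N}^*\mid r(\overline a)=x\}$. No word of $X$ is a proper prefix of another. Given $p'\in\Fin(t')$, for each node $a\in X$ of $p'$, set $q_{\code a}=p'|_a\in\Fin(s)$ and replace this subterm with the leaf $x^{\code a,\ttT(p'|_a)}$. The result $p_0$ fits $r$, its $x$-leaves have distinct tracks, and $p_0[q]=p'$. Set $E(p')=(\lambda x.p_0)(k\cdot q_k)_k$ and apply Lemma~\ref{l:graft}.

Neither $X$ nor $\code\cdot$ depends on $p'$. So if $p'\leqslant\tilde p'$, a node $a$ cut in $p'$ is also cut in $\tilde p'$, and it receives the same track. We have $p'|_a\leqslant\tilde p'|_a$, hence $\ttT(p'|_a)\subseteq\ttT(\tilde p'|_a)$ by Lemma~\ref{l:order}. Thus $E(p')\leqslant E(\tilde p')$.
\end{itemize}

For a general $b$, apply these maps to the subderivations at all nodes $a$ with $\overline a=b$. They are disjoint and keep their contexts and types, so all the other rules remain valid. If $p\leqslant\tilde p$, each such node of $p$ is a node of $\tilde p$ and $p|_a\leqslant\tilde p|_a$, so monotonicity is inherited. Point (2) is clear. For point (1), note that a position of applicative depth $0$ is a node of every derivation.
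\end{proof}

\section{Approximable Derivations and Soundness}\label{s:approx}

We now extend transports to approximable derivations (Sec.~\ref{ss:union}). Soundness then follows from the usual counting argument (Sec.~\ref{ss:sound}).

\subsection{Unions of Derivations}\label{ss:union}

\begin{lemma}\label{l:union}
Let $\mathcal D$ be a non-empty set of derivations of $t$, any two of which are included in a common derivation of $t$. Then $\bigcup\mathcal D$ is a derivation of $t$.
\end{lemma}

\begin{proof}
By the hypothesis, two members of $\mathcal D$ cannot (a) label one biposition differently, (b) use different tracks in the same axiom, or (c) give one variable the same track in two different premises of an application.

By (a), the union carries genuine types and contexts: a type variable remains a leaf, and an arrow keeps its finite chain of codomains. Let $\ttC$ and $\ttT$ be empty outside the nodes. According to $t(\overline a)$, the rule at a node $a$ says:
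\[
\begin{array}{ll}
\mathtt{ax}: & \ttC(a)=x:(k\cdot\ttT(a)),\\[2pt]
\mathtt{abs}: & \ttC(a)=\ttC(a0)\setminus x\quad\text{and}\quad\ttT(a)=\ttC(a0)(x)\to\ttT(a0),\\[2pt]
\mathtt{app}: & \ttC(a)=\bigcup_{k\geqslant1}\ttC(ak)\quad\text{and}\quad\ttT(a1)=\big(\bigcup_{k\geqslant2}(k\cdot\ttT(ak))\big)\to\ttT(a),
\end{array}
\]
where, for $\mathtt{app}$, the contexts $\ttC(ak)$ must share no track. These equations hold in each member that has the node $a$, with a common axiom track by (b). The other members contribute nothing to them. Both sides commute with non-empty unions, so the equations hold in $\bigcup\mathcal D$. The condition on tracks holds by (c).
\end{proof}

Recall that an ordered set is \textbf{directed} if it is non-empty and any two of its elements have an upper bound in it.

\begin{lemma}\label{l:directed}\mbox{}
\begin{enumerate}
\item The union of a directed subset of $\Fin(t)$ is an approximable derivation of $t$.
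\item If $P$ is approximable, then $\Approx(P)$ is directed and every subderivation of $P$ is approximable.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from Lemma~\ref{l:union}. By the same lemma, $\Approx(P)$ is closed under binary unions, and it is non-empty because $P$ is. The subderivation $P|_a$ is the union of the $p|_a$, where $p$ ranges over the elements of $\Approx(P)$ that have the node $a$.
\end{proof}

In particular, $P$ is approximable iff each finite part of $P$ lies in a single finite approximation, which is the other form of the criterion used in~\cite{Via21}.

\begin{proposition}[Extension]\label{p:ext}
Let $\Phi$ be a transport from $t$ to $t'$, and $P$ an approximable derivation of $C\vdash t:T$. Then
\[ \widehat\Phi(P):=\bigcup_{p\in\Approx(P)}\Phi(p) \]
is an approximable derivation of $C\vdash t':T$.
\end{proposition}

\begin{proof}
A monotone image of a directed set is directed, so Lemma~\ref{l:directed} applies. The concluding context is $\bigcup_p\ttC(\Phi(p))=\bigcup_p\ttC(p)=C$, and likewise the type is $T$.
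\end{proof}

\subsection{Soundness}\label{ss:sound}

Let $\mathcal U$ be the set of terms that have an approximable and unforgetful derivation. By Proposition~\ref{p:ext}, if $t\in\mathcal U$ and there is a transport from $t$ to $t'$, then $t'\in\mathcal U$.

\begin{lemma}\label{l:args}
If $\lambda x_1\dots x_m.y\,t_1\dots t_l\in\mathcal U$, then $t_1,\dots,t_l\in\mathcal U$.
\end{lemma}

\begin{proof}
Take an approximable and unforgetful derivation of this term. All its subderivations are approximable (Lemma~\ref{l:directed}). By (U1), the subderivation of $C\vdash y\,t_1\dots t_l:T$ is unforgetful.

The head axiom gives $y$ a type $H=F_1\to\dots\to F_l\to T$, where $F_i$ is the sequence of the types of the argument derivations of $t_i$. As $H$ is an entry of $C(y)$, it is a good input. By (U2), each $F_i$ is non-empty and its entries are good outputs. So $t_i$ has an argument derivation whose type is a good output. The entries of its context are entries of $C$, so this derivation is unforgetful.
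\end{proof}

\begin{proposition}\label{p:sound}
Every term of $\mathcal U$ is hereditarily head normalizing.
\end{proposition}

\begin{proof}
By coinduction, it suffices to show that each $t\in\mathcal U$ head-reduces to a head normal form with arguments in $\mathcal U$. Take an approximable and unforgetful derivation $P$ of $t$, and some $p\in\Approx(P)$. We argue by induction on the number of nodes of $p$.
\begin{itemize}
\item If $t$ is a head normal form, Lemma~\ref{l:args} applies.
\item Otherwise, let $t\to_b t'$ be the head step and take $R$ from Proposition~\ref{p:step}. Then $\widehat R(P)$ is an approximable and unforgetful derivation of $t'$. It contains $R(p)$, which has fewer nodes than $p$, so the induction hypothesis applies.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
It would not be enough to approximate the concluding \emph{judgment} by unrelated finite derivations. Let $u=y\,u\,u$, $S=(2\cdot o)\to(2\cdot o)\to o$ and $C=y:(k\cdot S)_{k\geqslant2}$, and let $\Omega=(\lambda x.x\,x)(\lambda x.x\,x)$. Every finite part of $C$ lies in some $C'\subseteq C$ such that $C'\vdash y\,\Omega\,u:o$ has a finite derivation: type $u$ deeply enough, and give the head $y$ the type $\est\to(2\cdot o)\to o$ on an unused track. Yet $y\,\Omega\,u$ is not hereditarily head normalizing. Directedness excludes this, because it fixes the track of the head variable.
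\end{remark}

\section{Typing Normal Forms and Infinitary Expansion}\label{s:nf}

For completeness, we type normal forms (Sec.~\ref{ss:nf}) and carry the typing back along a productive path (Sec.~\ref{ss:exp}). Call \textbf{blocks} of a term the position $\varepsilon$ and the positions ending in $2$.

\subsection{Normal Forms}\label{ss:nf}

\begin{proposition}\label{p:nf}
Every normal form $u$ belongs to $\mathcal U$.
\end{proposition}

\begin{proof}
For a block $b$ of $u$, write $u|_b=\lambda x_1\dots x_m.y\,u_1\dots u_l$, and let $b_i$ be the block at which $u_i$ sits. Fix a type variable $o$. By recursion on $n$, for all blocks at once, set
\[
p_b^n=\lambda x_1\dots x_m.\,y^{\code b,H_b^n}\,Q_1\dots Q_l,
\qquad H_b^n=F_1\to\dots\to F_l\to o,
\]
where $Q_i=F_i=\est$ if $n=0$, and otherwise
\[ Q_i=(2\cdot p_{b_i}^{n-1}),\qquad F_i=(2\cdot\ttT(p_{b_i}^{n-1})). \]

\noindent\textbf{Approximability.}
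Each leaf has the code of its own block as its track, so there is no conflict. The types match by construction. Hence $p_b^n\in\Fin(u|_b)$. Moreover, $p_b^n\leqslant p_b^{n+1}$, by induction on $n$ and Lemma~\ref{l:order}. By Lemma~\ref{l:directed}, $P_b:=\bigcup_n p_b^n$ is an approximable derivation of $u|_b$.

\smallskip\noindent\textbf{Unforgetfulness.}
Let $T_b$ be the type of $P_b$ and let $H_b=\bigcup_n H_b^n$. Then
\[
H_b=(2\cdot T_{b_1})\to\dots\to(2\cdot T_{b_l})\to o,\qquad T_b=G_1\to\dots\to G_m\to o
\]
for some sequences $G_j$. Each entry of a $G_j$, or of the context of $P_b$, is some $H_c$. Indeed, it lies on a track $\code c$, and in $p_b^n$ it equals $H_c^{n-d}$ for all $n\geqslant d:=\ad(c)-\ad(b)$.

It remains to see that every $H_b$ is a good input and every $T_b$ is a good output. Otherwise, among the negative occurrences of $\est$ in the $H_b$ and the positive ones in the $T_b$, choose one with a shortest position. It is not one of the arrows displayed above, since those of $H_b$ have non-empty domains and those of $T_b$ have applicative depth $0$. So it lies in an entry $T_{b_i}$ of $H_b$, or in an entry $H_c$ of $T_b$. There it has the opposite sign and a shorter position, a contradiction. Thus $P_\varepsilon$ is unforgetful.
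\end{proof}

\subsection{Infinitary Subject Expansion}\label{ss:exp}

\begin{proposition}\label{p:exp}
If $t\to^\infty u$, there is a transport from $u$ to $t$.
\end{proposition}

\begin{proof}
Let $t=t_0\to_{b_0}t_1\to_{b_1}\cdots$ be a productive path with limit $u$. Let $E_n$ be the transport from $t_{n+1}$ to $t_n$ given by Proposition~\ref{p:step}. Transports compose, which settles the case of a finite path. Assume that the path is infinite.

Let $p\in\Fin(u)$, and let $d$ bound the applicative depths of its nodes. For all large $n$, the term $t_n$ agrees with $u$ at applicative depths $\leqslant d$, and $\ad(b_n)>d$. For such $n$, $p$ fits $t_n$ and $E_n(p)=p$. Therefore
\[ \Phi(p):=E_0\circ\dots\circ E_{n-1}(p)\in\Fin(t) \]
does not depend on $n$, provided $n$ is large. It has the context and type of $p$. If $p\leqslant p'$, one $n$ serves for both, and so $\Phi(p)\leqslant\Phi(p')$.
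\end{proof}

\begin{theorem}[Vial's Infinitary Normalization Theorem]\label{th:main}
For a 001-term $t$, the following are equivalent:
\begin{enumerate}
\item $t$ has a finite or infinite normal form;
\item $t$ has an approximable and unforgetful derivation in system $\ttS$;
\item $t$ is hereditarily head normalizing.
\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
\begin{itemize}
\item (1) $\Rightarrow$ (2). Let $t\to^\infty u$ with $u$ normal. Then $u\in\mathcal U$ by Proposition~\ref{p:nf}, so $t\in\mathcal U$ by Propositions~\ref{p:exp} and~\ref{p:ext}.
\item (2) $\Rightarrow$ (3). This is Proposition~\ref{p:sound}.
\item (3) $\Rightarrow$ (1). We build terms $t_0=t,t_1,\dots$ such that $t_d$ has no redex at applicative depth $<d$, and its subterms at the blocks of depth $d$ are hereditarily head normalizing. These subterms are disjoint and finitely many. Head-normalizing each of them gives $t_{d+1}$, in finitely many steps, all at applicative depth $d$. The resulting path is productive, and its limit has no redex.\qedhere
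\end{itemize}
\end{proof}

\begin{remark}
Infinitary subject reduction for approximable derivations is not needed above, but it follows in the same way. Along an infinite productive path from $t$ to $u$, the successive reducts of $p\in\Fin(t)$ have boundedly many nodes, hence bounded depth. By Proposition~\ref{p:step}(2), they are eventually constant, and their final value fits $u$. This defines a transport from $t$ to $u$, to which Proposition~\ref{p:ext} applies.
\end{remark}

\section{Conclusion}

Vial's characterization follows from three facts: grafting and cutting are monotone on finite derivations, the typing rules are stable under compatible unions, and a normal form carries an increasing chain of finite derivations with unforgetful union. Infinite derivations enter only through Lemma~\ref{l:union} and the inspection of head normal forms and of concluding judgments.

The finer analysis of~\cite{Via21} gives further results that we have not reproved, such as the dynamics of non-approximable derivations and the description of all quantitative typings of a normal form. The present proof shows that the answer to Klop's Problem does not depend on them.

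\end{document}
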